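\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\SI}{\mathcal S}
\newcommand{\MM}{\mathcal M}
\newcommand{\BB}{\mathfrak B}
\newcommand{\two}{\mathbf 2}

\title{Existentially Closed Algebras\\ in Finitely Generated Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finitely generated congruence distributive variety is finitely based (Baker) and has a model companion (Burris and Werner). We prove that this model companion is finitely axiomatizable for every variety generated by a finite Brouwerian semilattice, Heyting algebra, Boolean algebra with operators, commutative residuated lattice or modular lattice. The axioms have the same form in all cases, and amalgamation is not assumed. We also show that the analogue of Baker's theorem for model companions is false in general: it fails for a lattice with 17 elements, and for an expansion of this lattice that generates an amalgamable variety.
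\end{abstract}

\section{Introduction}

Many varieties arising from propositional logics have a model companion. The general existence proofs produce one axiom for each finite extension problem, and whether finitely many axioms suffice has mostly been studied one variety at a time. Finite axiomatizations are known for Stone algebras \cite{Sch76}, semilattices \cite{AB86}, pseudocomplemented semilattices \cite{Adl14}, De Morgan algebras \cite{Asl18}, the locally finite amalgamable varieties of Heyting algebras \cite{DJ18} and Brouwerian semilattices \cite{CG17}. The last two results come from a classification of minimal finite extensions, and they depend on amalgamation. This is a severe restriction: only eight varieties of Heyting algebras are amalgamable \cite{Mak77}.

There is a natural candidate for a general theorem. Let $\V$ be a congruence distributive variety of finite signature generated by a finite algebra. Baker \cite{Bak77} proved that $\V$ is finitely based. Burris and Werner \cite{BW79} proved that every universal Horn class generated by finitely many finite structures has a model companion (see also \cite{Bur84}), and by J\'onsson's lemma \cite{Jon67} this applies to $\V$. Is the model companion of $\V$ finitely axiomatizable too? Some hypothesis like distributivity is needed, as the vector spaces over the two-element field show.

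We prove that the answer is yes for the main families of algebras of logic, and no in general. The closest general result we know is the description of the existentially closed members of discriminator varieties by Boolean products in \cite{BW79}. From that technique we borrow the idea of patching elements. Our main induction, which combines solutions that each omit one requirement, is modelled on the argument of Baker and Pixley \cite{BP75}.

\subsection{Statement of the main results}

Let $\V$ be as above and nontrivial. By J\'onsson's lemma its subdirectly irreducible members are finite, and finite in number up to isomorphism. Fix a set $\SI$ of representatives. Let $\MM\subseteq\SI$ consist of those that are not isomorphic to a proper subalgebra of a member of $\SI$. We call an algebra \emph{full} if it is isomorphic to a nonempty finite product of members of $\MM$.

For a natural number $k$, consider the following axioms on an algebra $N\in\V$.

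\medskip\noindent\textbf{[Fullness$_k$]} Any $k$ elements of $N$ lie in a full subalgebra of $N$.

\medskip\noindent\textbf{[Splitting$_k$]} For every full subalgebra $P$ of $N$ with at most $k$ elements, every $M\in\MM$ and every homomorphism $f\colon P\to M$, there is an embedding $\varepsilon\colon P\times M\to N$ such that $\varepsilon(x,f(x))=x$ for all $x\in P$.

\medskip\noindent Each is expressed by one first-order sentence; for Fullness this follows from (D3) below.

\begin{theorem}\label{thm:main}
Suppose that $\V$ satisfies one of the following conditions.
\begin{itemize}
\item[\textup{(Pr)}] Every homomorphism from a nonempty finite product of members of $\MM$ to a member of $\SI$ factors through a projection.
\item[\textup{(Br)}] $\V$ is a variety of Brouwerian semilattices.
\end{itemize}
Then there is an explicit $k$ such that a nontrivial member of $\V$ is existentially closed iff it satisfies \textup{Fullness}$_k$ and \textup{Splitting}$_k$. Hence the model companion of $\V$ is finitely axiomatizable.
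\end{theorem}

\begin{corollary}\label{cor:main}
The model companion is finitely axiomatizable for every variety generated by a finite Brouwerian semilattice, a finite Heyting algebra, a finite Boolean algebra with finitely many normal operators, a finite commutative residuated lattice, or a finite modular lattice.
\end{corollary}

In particular this covers all tabular intermediate logics and all tabular normal modal logics. Brouwerian semilattices need a separate clause because, in the absence of joins, a subdirectly irreducible algebra can contain a nontrivial direct product. The second theorem shows that such products can really destroy finite axiomatizability.

\begin{theorem}\label{thm:counter}
There is a lattice $L$ with $17$ elements such that the model companion of the variety generated by $L$ is not finitely axiomatizable. Moreover, $L$ has an expansion by one unary operation that generates an amalgamable variety whose model completion is not finitely axiomatizable.
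\end{theorem}

So the finite axiomatizations of \cite{DJ18,CG17} cannot be deduced from local finiteness, amalgamation and congruence distributivity alone. Our theorems do not amount to a complete classification: for instance, neither decides the variety generated by the pentagon. The following is a consequence of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:cat}
Let $\V$ be generated by a nontrivial finite Brouwerian semilattice or modular lattice. There is a first-order sentence which has, up to isomorphism, exactly one countable model $N$, such that the countable members of $\V$ are precisely the algebras embeddable in $N$.
\end{proposition}

Section~\ref{sec:prel} collects the background. In Section~\ref{sec:coding} we show that, under Fullness, information about arbitrarily large finite sets can be stored in boundedly many elements. Section~\ref{sec:axioms} proves Theorem~\ref{thm:main}, Section~\ref{sec:counter} proves Theorem~\ref{thm:counter}, and Section~\ref{sec:prop} proves Proposition~\ref{prop:cat}.

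\section{Preliminary Background}\label{sec:prel}

\subsection{Congruences and full algebras}

We refer to \cite{BS81} for universal algebra and to \cite{CK90} for model theory. The variety $\V$ is locally finite, and each of its nontrivial members embeds in a product of members of $\MM$. We write $\mu_S$ for the monolith of $S\in\SI$ and $\pi_l$ for the projections of a product. We use four standard facts. The first two hold in every congruence distributive variety.

\begin{itemize}
\item[(D1)] Every congruence of a finite direct product is a product of congruences of the factors.
\item[(D2)] A homomorphism from a subalgebra of a finite product onto a subdirectly irreducible algebra factors through a projection.
\item[(D3)] Partition the coordinates of a nonempty product of members of $\MM$ into finitely many classes, so that the factor is the same throughout each class. The elements that are constant on each class form a full subalgebra. In particular, any $n$ elements of the product lie in a full subalgebra with at most
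\[
\beta(n)=\prod_{M\in\MM}|M|^{|M|^n}
\]
elements.
\item[(D4)] If $a\neq b$ in $A\in\V$, there is a homomorphism $\varphi\colon A\to S\in\SI$ such that $\varphi(a)$ and $\varphi(b)$ are distinct and $\mu_S$-related. (Divide by a maximal congruence that does not identify $a$ and $b$.)
\end{itemize}

\begin{proof}[Proof of Corollary~\ref{cor:main} from Theorem~\ref{thm:main}]
All the varieties listed are congruence distributive, and we may assume them nontrivial. Apart from Brouwerian semilattices, we check (Pr).

A nontrivial finite Heyting algebra or commutative residuated lattice is subdirectly irreducible iff its unit is join-irreducible (see \cite{GJKO07}). A nontrivial finite Boolean algebra with operators is subdirectly irreducible iff its atom structure is generated by one point. These properties pass to nontrivial subalgebras; in the last case, because the atom structure of a subalgebra is a bounded morphic image. So every homomorphism into a member of $\SI$ has trivial or subdirectly irreducible image, and (D2) gives (Pr).

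A finite subdirectly irreducible modular lattice is simple. By (D1), the image of a nonconstant homomorphism $\prod_l M_l\to S$ is therefore isomorphic to the product of some of the $M_l$. Each of these embeds in $S$, so it is isomorphic to $S$ by the definition of $\MM$. Hence there is only one of them, and (Pr) holds.
\end{proof}

\subsection{Finite duality}\label{sub:dual}

A \emph{Brouwerian semilattice} is a meet semilattice with top element $1$ and an operation $\to$ such that $z\leq x\to y$ iff $z\wedge x\leq y$. The signature is $\wedge,\to,1$. The facts below can be found in \cite{Koh81}.

Brouwerian semilattices form a congruence distributive variety. A finite one, $S$, is subdirectly irreducible iff it has a greatest element $u_S$ below $1$. In that case $\{u_S,1\}$ is the only nontrivial class of $\mu_S$, and $S\setminus\{u_S\}$ is a subalgebra. A subalgebra containing $u_S$ is clearly subdirectly irreducible.

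Every finite Brouwerian semilattice $Q$ is isomorphic to the algebra of upsets of a finite poset $F$. Up to isomorphism, the homomorphisms of $Q$ onto subdirectly irreducible algebras are the maps
\[
r_p\colon y\mapsto y\cap{\uparrow}p\qquad(p\in F).
\]
Consequently, if $f\colon Q\to S$ has $u_S$ in its image, then $f$ is some $r_p$ followed by an embedding, and
\begin{equation}\label{eq:coatom}
f(y)=u_S\quad\text{iff}\quad p\text{ is maximal in }F\setminus y.
\end{equation}

\subsection{Negligible subalgebras}

From here to the end of Section~\ref{sec:axioms} we fix one of the conditions (Pr), (Br) satisfied by $\V$.

\begin{definition}
Let $S\in\SI$. In case (Pr), the \emph{negligible} subalgebras of $S$ are its one-element subalgebras. In case (Br), the only negligible subalgebra of $S$ is $S\setminus\{u_S\}$.
\end{definition}

\begin{lemma}\label{lem:negl}
Let $P=\prod_l M_l$ be full and let $f\colon P\to S\in\SI$ be a homomorphism.
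\begin{enumerate}
\item No negligible subalgebra of $S$ contains two distinct $\mu_S$-related elements.
\item If $f$ does not factor through a projection, then we are in case \textup{(Br)} and $f(P)\subseteq S\setminus\{u_S\}$.
\item If $f(P)$ lies in no negligible subalgebra, then $f$ is nonconstant and factors through exactly one projection.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 is clear. In case (Br), if $u_S\in f(P)$ then $f(P)$ is subdirectly irreducible and (D2) applies; this gives item 2. The image of a constant homomorphism lies in a negligible subalgebra, and a map that factors through two different projections is constant. So item 3 follows.
\end{proof}

\begin{lemma}\label{lem:retract}
Let $P=\prod_l M_l$ be full. Let $x,y\in P$ differ exactly at the coordinate $l$, where they are related by the monolith. Then every homomorphism $f\colon P\to S\in\SI$ with $f(x)\neq f(y)$ is $\pi_l$ followed by an isomorphism. Consequently, $P$ is a retract of each of its extensions in $\V$.
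\end{lemma}

\begin{proof}
By (D1) the kernel of $f$ is a product $\prod_j\theta_j$, and $\theta_l$ is the identity because it does not contain the monolith. Hence $M_l$ embeds in $S$: in case (Pr) because $f$ factors through $\pi_l$, and in case (Br) by setting the other coordinates equal to $1$. Since $M_l\in\MM$, we get $S\cong M_l$. By cardinality all the other $\theta_j$ are total.

If $P\subseteq D\in\V$, some homomorphism $D\to S\in\SI$ separates $x$ from $y$. So $\pi_l$ extends to $D$. Doing this for every $l$ gives a retraction $D\to P$.
\end{proof}

\section{Small sets of parameters}\label{sec:coding}

Let $c$ be the largest number of homomorphisms from one member of $\SI$ into all the members of $\SI$. Put
\begin{align*}
s&=\prod_{M\in\MM}|M|^{2^c},\qquad
t=\beta\big((c+1)s\big)\cdot\max_{M\in\MM}|M|,\\
k&=\beta\big(s+(c+2)t+(c+2)^2\big)+c+2 .
\end{align*}
This is the number $k$ of Theorem~\ref{thm:main}. Throughout this section, $N\in\V$ satisfies Fullness$_k$. By (D3), any $n\leq k$ elements of $N$ lie in a full subalgebra with at most $\beta(n)$ elements.

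A \emph{point} of $N$ is a homomorphism from $N$ to a member of $\SI$; it need not be onto. Two points \emph{agree} on a set if they have the same codomain and coincide on that set. Accordingly, a restriction $h|_A$ is understood to remember its codomain. If $P=\prod_l M_l$ is a full subalgebra of $N$, we write $\bar\pi_l$ for a point extending $\pi_l$. Such a point exists by Lemma~\ref{lem:retract}.

\begin{definition}
Let $d$ be a nonempty finite subset of $N$.
\begin{itemize}
\item $Z_d$ is the set of points $h$ such that $h(d)$ lies in no negligible subalgebra.
\item $N_d$ is the set of $x\in N$ such that, for every point $h$ and every negligible subalgebra $C$ of its codomain, $h(d)\subseteq C$ implies $h(x)\in C$.
\end{itemize}
\end{definition}

The set $N_d$ is a subalgebra containing $d$, and $d\subseteq N_{d'}$ implies $N_d\subseteq N_{d'}$. If $P$ is a full subalgebra containing $d$ and $h\in Z_d$, then by Lemma~\ref{lem:negl} we have $h|_P=\varphi\pi_l$ for a unique $l$ and a nonconstant $\varphi$. We call $l$ the \emph{coordinate of $h$ in $P$}. Note that $h$ and $\varphi\bar\pi_l$ agree on $P$.

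\begin{lemma}\label{lem:cover}\leavevmode
\begin{enumerate}
\item Two elements of $N_d$ that have the same image under every $h\in Z_d$ are equal.
\item Every finite subset of $N$ is contained in $N_d$ for some $d$ with $|d|\leq s$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $x\neq y$ be in $N_d$, and choose a point $h$ for them as in (D4). No negligible subalgebra contains both $h(x)$ and $h(y)$. So none contains $h(d)$, that is, $h\in Z_d$.

2. By induction it is enough to treat a set of at most $s+1$ elements. Put it inside a full subalgebra $P=\prod_l M_l$. Let $d$ consist of the elements of $P$ whose coordinates $l,l'$ are equal whenever $M_l=M_{l'}$. Then $|d|\leq s$, and $\pi_l(d)=M_l$ for all $l$. Suppose $h(d)\subseteq C$ with $C$ negligible. If $h|_P$ factors through a projection, then $h(P)=h(d)\subseteq C$. Otherwise $h(P)\subseteq C$ by Lemma~\ref{lem:negl}(2). Hence $P\subseteq N_d$.
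\end{proof}

A \emph{fibre} is the set of all points that agree with a given point on a given finite subset of $N$. Let $U$ and $Z$ be sets of points. A set $e\subseteq N$ \emph{decides $U$ on $Z$} if any two points of $Z$ that agree on $e$ are both in $U$ or both outside $U$. When $Z$ is the set of all points, we just say that $e$ \emph{decides} $U$.

\begin{lemma}\label{lem:fibre}
Every fibre is decided by a set of at most $(c+1)s$ elements.
\end{lemma}

\begin{proof}
We first show that, if $|d|\leq s$, then every fibre is decided on $Z_d$ by at most $s$ elements. We use induction on the size of the finite set defining the fibre. It suffices to show that a set $U$ which is decided on $Z_d$ by some $e'$ with $|e'|\leq s+1$ is also decided on $Z_d$ by at most $s$ elements.

Take a full subalgebra $P=\prod_l M_l$ containing $d\cup e'$. Give the coordinate $l$ the colour
\[
\big(M_l,\ \{\varphi\colon M_l\to S\mid S\in\SI,\ \varphi\bar\pi_l\in U\}\big).
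\]
Let $e$ be the subalgebra of the elements of $P$ that are constant on each colour class. There are at most $2^c$ colours for each member of $\MM$, so $|e|\leq s$.

Let $h,h'\in Z_d$ agree on $e$, and write $h|_P=\varphi\pi_l$ and $h'|_P=\varphi'\pi_{l'}$. If $l$ and $l'$ had different colours, the elements of $e$ would take all pairs of values at these coordinates, and $\varphi$ would be constant. So the colours are equal, and then $\varphi=\varphi'$. The point $\varphi\bar\pi_l$ agrees with $h$ on $d\cup e'$, so it lies in $Z_d$, and it belongs to $U$ iff $h$ does. The same holds for $\varphi\bar\pi_{l'}$ and $h'$. Equality of colours now gives $h\in U$ iff $h'\in U$, as required.

Now let $U$ be the fibre of a point $h_0\colon N\to S$ over a finite set $A$. Choose $d$ with $|d|\leq s$ and $A\subseteq N_d$. For each homomorphism $\varphi$ from $S$ to a member of $\SI$, let $e_\varphi$ have at most $s$ elements and decide on $Z_d$ the fibre of $\varphi h_0$ over $A$. We claim that $e=d\cup\bigcup_\varphi e_\varphi$ decides $U$.

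Suppose that $h\in U$ and $h'$ agree on $e$, but $h(a)\neq h'(a)$ for some $a\in A$. Choose $\varphi$ as in (D4) for these two elements of $S$. The points $\varphi h$ and $\varphi h'$ agree on $d$. If they were outside $Z_d$, then $\varphi h(a)$ and $\varphi h'(a)$ would lie in one negligible subalgebra, contrary to Lemma~\ref{lem:negl}(1). So both are in $Z_d$. They agree on $e_\varphi$, and $\varphi h$ is in the fibre of $\varphi h_0$ over $A$. Hence so is $\varphi h'$, and $\varphi h(a)=\varphi h'(a)$, a contradiction.
\end{proof}

The next lemma patches elements of $N_d$ along the coordinates of a full subalgebra $P$. The elements need not belong to $P$.

\begin{lemma}\label{lem:patch}
Let $P$ be a full subalgebra with $d\subseteq P$ and $|P|\leq k-c-2$. Let $x_0,\dots,x_{c+1}\in N_d$, and assign an index $i(l)\in\{0,\dots,c+1\}$ to each coordinate $l$ of $P$. Then there is a unique $x\in N_d$ such that
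\[
h(x)=h(x_{i(l)})\quad\text{for every }h\in Z_d\text{, where $l$ is the coordinate of $h$ in $P$.}
\]
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma~\ref{lem:cover}(1). For existence, take a full subalgebra $Q$ containing $P$ and all the $x_i$.

\smallskip\noindent\emph{Case \textup{(Pr)}.} Let $\sigma_j$ be the projections of $Q$. If $\sigma_j|_P$ is nonconstant, it factors through a unique projection $\pi_l$ of $P$, and we put $i_j=i(l)$. Otherwise put $i_j=0$. Define $x\in Q$ by $\sigma_j(x)=\sigma_j(x_{i_j})$ for all $j$.

Every point $h$ factors on $Q$ through some $\sigma_j$, and then $h(x)=h(x_{i_j})$. This shows that $x\in N_d$. If $h\in Z_d$ has coordinate $l$ in $P$, then $\sigma_j|_P$ is nonconstant and factors through $\pi_l$, so $i_j=i(l)$.

\smallskip\noindent\emph{Case \textup{(Br)}.} Identify $Q$ with the algebra of upsets of a finite poset $F$. Let $F_0$ be the set of $p\in F$ that are maximal in $F\setminus y$ for some $y\in d$. Each $r_p$ extends to a point $h_p$ of $N$, because $Q$ is a retract of $N$. By \eqref{eq:coatom} we have the following.
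\begin{itemize}
\item $h_p\in Z_d$ iff $p\in F_0$.
\item On $Q$, every $h\in Z_d$ is some $r_p$ with $p\in F_0$, followed by an embedding.
\item An element $y\in Q$ belongs to $N_d$ iff all the maximal elements of $F\setminus y$ are in $F_0$.
\end{itemize}
For $p\in F_0$ let $l(p)$ be the coordinate of $h_p$ in $P$. If $p\leq p'$ are both in $F_0$, then $r_{p'}$ factors through $r_p$, so $l(p')=l(p)$. Define
\[
x=F\setminus{\downarrow}\{p\in F_0\mid p\notin x_{i(l(p))}\}.
\]
This is an upset, and it belongs to $N_d$ by the third item.

Let $p\in F_0$, $i=i(l(p))$ and $p'\geq p$. Then $p'\notin x$ iff some $p''\geq p'$ in $F_0$ lies outside $x_i$. Since $x_i\in N_d$, this holds iff $p'\notin x_i$. Thus $r_p(x)=r_p(x_i)$, and the second item completes the proof.
\end{proof}

\section{Axioms}\label{sec:axioms}

Since $\V$ is locally finite and of finite signature, $N\in\V$ is existentially closed iff the following holds. Whenever $N\subseteq D\in\V$ and $A\subseteq B$ are finite subalgebras of $N$ and $D$ respectively, there is an embedding $B\to N$ fixing $A$ pointwise.

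\subsection{Validity of the axioms}

\begin{theorem}\label{thm:valid}
A nontrivial existentially closed $N\in\V$ satisfies \textup{Fullness}$_n$ and \textup{Splitting}$_n$ for every $n$.
\end{theorem}

\begin{proof}
Embed $N$ in a product of members of $\MM$. By (D3), any finite subset of $N$ lies in a full subalgebra of this product. Existential closedness gives a copy of that subalgebra in $N$ over the subset.

For Splitting, let $r\colon N\to P$ be a retraction. The map $x\mapsto(x,fr(x))$ embeds $N$ in $N\times M$. The latter algebra contains $P\times M$, in which $P$ sits as the graph of $f$. Again, existential closedness gives the required copy in $N$.
\end{proof}

\subsection{Splitting axiom}

From now on, $N\in\V$ satisfies Fullness$_k$ and Splitting$_k$. A point $h\colon N\to M\in\MM$ is \emph{principal} if it is a projection on some full subalgebra $P_h$ with at most $t$ elements.

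\begin{lemma}\label{lem:principal}\leavevmode
\begin{enumerate}
\item If $h$ is principal and $P\supseteq P_h$ is a full subalgebra, then $h|_P$ is a projection followed by an automorphism.
\item Every fibre of points with codomain $M\in\MM$ contains infinitely many principal points.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Since $h(P)=M$, Lemma~\ref{lem:negl} gives $h|_P=\varphi\pi_l$ with $\varphi\colon M_l\to M$ onto. Take $x,y\in P_h$ as in Lemma~\ref{lem:retract}, for the coordinate onto which $h$ projects. They are separated by $h$, hence by $\pi_l$. That lemma gives $M_l\cong M$, so $\varphi$ is an automorphism.

2. Let $U$ be the fibre and $h\in U$. By Lemma~\ref{lem:fibre}, $U$ is decided by a full subalgebra $P$ with at most $\beta((c+1)s)$ elements. Splitting, applied to $f=h|_P$, gives a subalgebra of $N$ that we may identify with $P\times M$, and in which $P$ is the graph of $f$.

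Compose a retraction $N\to P\times M$ with the two maps $(x,m)\mapsto m$ and $(x,m)\mapsto f(x)$. We obtain two different points that agree with $h$ on $P$, so both lie in $U$. The first one is principal.

Thus $U$ contains a principal point, and it also contains two disjoint smaller fibres. Repeating the argument, $U$ contains infinitely many pairwise disjoint fibres, each with a principal point.
\end{proof}

\subsection{Sufficiency of the axioms}

\begin{theorem}\label{thm:suff}
If $N\in\V$ satisfies \textup{Fullness}$_k$ and \textup{Splitting}$_k$, then it is existentially closed.
\end{theorem}

\begin{proof}
Let $N\subseteq D\in\V$, and let $A\subseteq B$ be finite subalgebras of $N$ and $D$. We will express the existence of an embedding $B\to N$ over $A$ as a long list of requirements. Any $c+2$ of them can be met inside one full subalgebra, and patching will then meet all of them.

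Let $R$ be the finite set of the restrictions to $A$ of the points of $N$. For $\rho\in R$, Lemma~\ref{lem:fibre} gives a full subalgebra $P_\rho$, with at most $t$ elements, that decides the fibre $\{h\mid h|_A=\rho\}$.

Choose homomorphisms $f_1,\dots,f_n$ from $D$ to members of $\MM$ that separate the elements of $B$. Only finitely many points have a given kernel. So by Lemma~\ref{lem:principal}(2) there are principal points $h_1,\dots,h_n$, with pairwise different kernels, such that $h_j|_A=f_j|_A$. Write $P_j=P_{h_j}$.

By Lemma~\ref{lem:cover}(2) there is $d$, with $|d|\leq s$, such that $N_d$ contains $A$, all the $P_\rho$ and all the $P_j$. Each $h_j$ maps $N_d$ onto its codomain, so $h_j\in Z_d$.

The \emph{requirements} are the elements of $R$ and the numbers $1,\dots,n$. A homomorphism $G\colon B\to N_d$
\begin{itemize}
\item \emph{meets} $\rho\in R$ if $hG|_A=\rho$ for every $h\in Z_d$ with $h|_A=\rho$;
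\item \emph{meets} $j$ if $h_jG=f_j|_B$.
\end{itemize}
If $G$ meets all the requirements, then it is injective by the choice of the $f_j$, and it fixes $A$ pointwise by Lemma~\ref{lem:cover}(1). So it suffices to find such a $G$.

Let $\Gamma$ be a set of at most $c+2$ requirements. Consider $d$, the algebras $P_\gamma$ for $\gamma\in\Gamma$, and at most $(c+2)^2$ further elements which witness that the $h_j$ with $j\in\Gamma$ have different kernels. By the choice of $k$, all of these lie in a full subalgebra $P_\Gamma$ with at most $k-c-2$ elements. By Lemma~\ref{lem:principal}(1), after changing coordinates by automorphisms, the points $h_j$ with $j\in\Gamma$ restrict to distinct projections of $P_\Gamma$. When $h_j$ restricts to $\pi_l$, we choose $\bar\pi_l=h_j$.

\medskip\noindent\underline{Claim 1:} \emph{Every set $\Gamma$ of at most $c+2$ requirements can be met.}

\smallskip\noindent\underline{Proof of Claim 1:} Write $P=P_\Gamma=\prod_l M_l$. For each $l$ we choose a homomorphism $g_l\colon B\to M_l$ such that
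\begin{equation}\label{eq:adm}
g_l|_A=\bar\pi_l|_A\qquad\text{and}\qquad g_l(B)\subseteq\bar\pi_l(N_d).
\end{equation}
If $\bar\pi_l=h_j$ with $j\in\Gamma$, take $g_l=f_j|_B$. Otherwise let $\rho=\bar\pi_l|_A$, take a retraction $r\colon D\to P_\rho$, and put $g_l=\bar\pi_lr|_B$. The points $\bar\pi_lr|_N$ and $\bar\pi_l$ agree on $P_\rho$, hence on $A$. Moreover $g_l(B)\subseteq\bar\pi_l(P_\rho)$. So \eqref{eq:adm} holds in both cases.

Let $G=(g_l)_l\colon B\to P$. To see that $G(B)\subseteq N_d$, suppose $h(d)\subseteq C$ with $C$ negligible. If $h|_P$ does not factor through a projection, then $h(P)\subseteq C$ by Lemma~\ref{lem:negl}(2). If $h|_P=\varphi\pi_l$, then $\varphi\bar\pi_l(d)\subseteq C$, and so
\[
hG(B)=\varphi g_l(B)\subseteq\varphi\bar\pi_l(N_d)\subseteq C.
\]

By construction $G$ meets every $j\in\Gamma$. Let $\rho\in\Gamma\cap R$, and let $h\in Z_d$ satisfy $h|_A=\rho$. Write $h|_P=\varphi\pi_l$. The point $\varphi\bar\pi_l$ agrees with $h$ on $P_\rho$, so it restricts to $\rho$. Therefore $hG|_A=\varphi g_l|_A=\varphi\bar\pi_l|_A=\rho$.\hfill$\blacksquare$

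\medskip\noindent\underline{Claim 2:} \emph{Every set $\Delta$ of requirements can be met.}

\smallskip\noindent\underline{Proof of Claim 2:} We use induction on $|\Delta|$, and by Claim 1 we may assume $|\Delta|>c+2$. Choose $c+2$ distinct requirements $\Gamma=\{\gamma_0,\dots,\gamma_{c+1}\}$ in $\Delta$, and let $G_i$ meet $\Delta\setminus\{\gamma_i\}$. Put $P=P_\Gamma$.

Say that a coordinate $l$ of $P$ \emph{concerns} $\rho\in\Gamma\cap R$ if $l$ is the coordinate of some $h\in Z_d$ with $h|_A=\rho$. As in Claim 1, we then have $\rho=\varphi\bar\pi_l|_A$ for some $\varphi$. So $l$ concerns at most $c$ members of $\Gamma\cap R$. Say that $l$ concerns $j\in\Gamma$ if it is the coordinate of $h_j$; this happens for at most one $j$. Hence for each $l$ there is an index $i(l)$ such that $l$ does not concern $\gamma_{i(l)}$.

For $b\in B$, let $G(b)\in N_d$ be the element given by Lemma~\ref{lem:patch} for $G_0(b),\dots,G_{c+1}(b)$ and this assignment. Then
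\[
hG=hG_{i(l)}\quad\text{for every $h\in Z_d$ with coordinate $l$ in $P$.}
\]
In particular $hG$ is a homomorphism for every $h\in Z_d$, so $G$ is a homomorphism by Lemma~\ref{lem:cover}(1).

Finally let $\gamma\in\Delta$, and let $h$ be one of the points that $\gamma$ refers to, with coordinate $l$. Then $\gamma\neq\gamma_{i(l)}$, because either $\gamma\notin\Gamma$ or $l$ concerns $\gamma$. So $G_{i(l)}$ meets $\gamma$, and $hG=hG_{i(l)}$ is as required. Thus $G$ meets $\Delta$.\hfill$\blacksquare$

\medskip Claim 2, applied to the set of all requirements, proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The characterization is given by Theorems~\ref{thm:valid} and~\ref{thm:suff}. By Baker's theorem $\V$ is finitely based, so the nontrivial existentially closed members of $\V$ are the models of one sentence. If the one-element algebra is existentially closed, we take the disjunction of this sentence with $\forall x\forall y\,(x=y)$.
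\end{proof}

\section{A lattice for which no finite axiomatization exists}\label{sec:counter}

The idea comes from the Cantor set: identifying the two endpoints of every gap produces a connected space. We colour the gaps with many colours, each occurring densely. If one colour is left unidentified, the space stays totally disconnected. In the lattices that we build, a few elements cannot tell all the colours apart, while a larger finite set of elements can.

\subsection{The lattice}

Let $\two=\{0,1\}$ and $z=(1,0,1,0)\in\two^4$. Let $L$ be obtained from $\two^4$ by doubling $z$ in the sense of Day \cite{Day70}. That is, replace $z$ by two elements $z_0,z_1$, let $\kappa\colon L\to\two^4$ be the obvious map, and put
\[
x\leq y\quad\text{iff}\quad\kappa(x)\leq\kappa(y)\text{ and }(x,y)\neq(z_1,z_0).
\]
Then $L$ is a lattice with $17$ elements and $\kappa$ is a homomorphism. We write $\mu$ for its kernel.

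Let $\neg x$ be the element lying over the complement of $\kappa(x)$, where we choose $z_0$ if that complement is $z$. Put $L^\neg=(L,\neg)$. In this section $M$ is either $L$ or $L^\neg$, and $\W$ is the variety generated by $M$. Boolean algebras are regarded as members of $\W$ in the obvious way, and $\two$ is identified with $\{0,1\}\subseteq M$.

\begin{lemma}\label{lem:L}\leavevmode
\begin{enumerate}
\item $M$ is subdirectly irreducible with monolith $\mu$, and $\kappa$ maps no proper subalgebra of $M$ onto $\two^4$.
\item Every member of $\W$ embeds in a power of $M$.
\item If $C\times M$ is a subalgebra of $E\in\W$, then its projection onto $M$ extends to $E$.
\item If $M=L^\neg$, then $\W$ has the amalgamation property.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We prove more: if $K$ is a subalgebra of $L^\neg$ containing $z_0$ and $z_1$, then every nonzero lattice congruence $\equiv$ of $K$ identifies $z_0$ and $z_1$.

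Suppose $x\equiv y$ with $x<y$ and $\kappa(x)\neq\kappa(y)$. Take the meet of $x$ and $y$ with an element over an atom of $\kappa(K)$ that is below $\kappa(y)$ but not below $\kappa(x)$. We obtain $e\equiv0$, where $\kappa(e)$ is an atom of $\kappa(K)$. If $\kappa(e)\nleq z$, then $z_0\equiv z_0\vee e\geq z_1$. If $\kappa(e)\leq z$, then $\neg e\equiv\neg e\vee e=1$, so $z_1\equiv z_1\wedge\neg e\leq z_0$. In both cases $z_0\equiv z_1$.

The second assertion holds because $z_0$ is a join of two atoms and $z_1$ is a meet of two coatoms.

2. By J\'onsson's lemma, a subdirectly irreducible member of $\W$ has the form $K/\theta$ with $K$ a subalgebra of $M$. If $K$ omits $z_0$ or $z_1$, or if $\theta$ identifies them, then $K/\theta$ is a distributive lattice or a Boolean algebra, so it is $\two$. Assume otherwise. If $M=L^\neg$, then $\theta$ is the identity by the proof of item 1, and we are done.

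Let $M=L$. By (D2), applied to $\kappa(K)\subseteq\two^4$, the congruence $\theta\vee\mu|_K$ is the kernel of $\kappa|_K$ followed by the projection onto some set $J$ of coordinates. Let $p(x)\in\two^4$ agree with $\kappa(x)$ on $J$ and with $z$ outside $J$. Then $p$ induces a homomorphism $\bar p$ from $K/\theta$ onto $p(K)$. Its only nontrivial fibre is $\{z_0/\theta,z_1/\theta\}$, which lies over $z$.

Suppose $\bar p(a)\leq\bar p(b)$. Then $a\wedge b$ is in the same fibre as $a$, and $a\vee b$ is in the same fibre as $b$. So $a\leq b$, unless both lie in the nontrivial fibre. Hence $K/\theta$ is isomorphic to the sublattice $\kappa^{-1}(p(K))$ of $L$.

3. By item 2, some $g\colon E\to M$ separates $(a,z_0)$ from $(a,z_1)$, where $a\in C$ is arbitrary. By (D1) and item 1, the kernel of $g$ on $C\times M$ is $\theta\times0$ for some $\theta$. So $(C/\theta)\times M$ embeds in $M$, and $\theta$ is total. Thus on $C\times M$ the map $g$ is the projection followed by an automorphism.

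4. By item 2 it suffices to show that $M$ is injective in $\W$. By local finiteness and compactness, it is enough to extend a homomorphism $f\colon A\to M$, where $A$ is a subalgebra of $M^n$, to all of $M^n$. Let $K=f(A)$.

Suppose first that $K$ omits $z_0$ or $z_1$. Then $K$ is a Boolean algebra $\two^j$, and it suffices to extend each component $A\to\two$ of $f$. By (D2) such a component factors through some $\pi_l$. It then factors through $\kappa\pi_l$, because $\neg z_0=\neg z_1$. Finally, every homomorphism from a Boolean subalgebra of $\two^4$ to $\two$ extends to $\two^4$.

Suppose now that $z_0,z_1\in K$. Then $K$ is subdirectly irreducible and not Boolean. By (D2), $f=f'\pi_l|_A$ with $f'\colon\pi_l(A)\to K$ onto. Since $K$ is not Boolean, $\pi_l(A)$ contains $z_0,z_1$ and $f'$ does not identify them. So $f'$ is an isomorphism, and it fixes $z_0$ and $z_1$. It induces an isomorphism fixing $z$ between two Boolean subalgebras of $\two^4$. These subalgebras correspond to partitions refining $\{\{1,3\},\{2,4\}\}$, so the isomorphism comes from a permutation of the coordinates that preserves $\{1,3\}$. This permutation induces an automorphism of $M$ extending $f'$.
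\end{proof}

\subsection{The construction}

In this subsection and the next, $k$ is an arbitrary positive integer and $m=2^k+1$. Let $I=[0,1)$ and let $\mathbb Q_0$ be the set of rationals in $(0,1)$. Assign to each $q\in\mathbb Q_0$ a pair $(i_q,j_q)$ of distinct elements of $\{1,\dots,m\}$, so that every such pair is assigned to a dense set. For each $q$ take two new symbols $t_q,t'_q$, called \emph{tags}, and put
\[
T_i=\{t_q\mid i_q=i\}\cup\{t'_q\mid j_q=i\},\qquad Y=I\cup T_1\cup\dots\cup T_m.
\]
Let $\BB$ be the Boolean algebra of the sets $U\subseteq Y$ such that
\begin{itemize}
\item $U\cap I$ is a finite union of intervals $[a,b)$ with rational endpoints;
\item each $U\cap T_i$ is finite or cofinite in $T_i$.
\end{itemize}
Write $q^-\in U$ if $(q-\epsilon,q)\subseteq U$ for some $\epsilon>0$. Let $\kappa_q\colon\BB\to\two^4$ be the homomorphism that lists the truth values of
\[
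q^-\in U,\qquad q\in U,\qquad t_q\in U,\qquad t'_q\in U.
\]
Finally, put
\[
H=\big\{(U,(x_q)_q)\in\BB\times M^{\mathbb Q_0}\ \big|\ \kappa(x_q)=\kappa_q(U)\text{ for all }q\big\}.
\]
This is a subalgebra of $\BB\times M^{\mathbb Q_0}$, so $H\in\W$. We call $U$ the \emph{base} of the element $(U,(x_q)_q)$. Every $U\in\BB$ is the base of some element.

\begin{lemma}\label{lem:local}
Any $k$ elements of $H$ lie in a subalgebra $P\cong M^a\times\two^b$ all of whose projections extend to $H$.
\end{lemma}

\begin{proof}
Let $U_1,\dots,U_k$ be their bases. Since $m>2^k$, there are $i\neq j$ such that each $U_l$ is either finite in both $T_i$ and $T_j$, or cofinite in both.

Let $F\subseteq\mathbb Q_0$ be the finite set of the $q$ such that some $U_l$ separates $q^-$ from $q$. Among the $q$ with $(i_q,j_q)=(i,j)$, all but finitely many lie outside $F$ and are such that no $U_l$ separates $t_q$ from $t'_q$. These $q$ are dense. Choose a finite set $F'$ of them containing a point between any two consecutive points of $F$.

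Partition $Y$ into the following blocks, all of which belong to $\BB$:
\begin{itemize}
\item the half-open intervals into which $F\cup F'$ cuts $I$;
\item the singletons $\{t_q\}$ and $\{t'_q\}$ for $q\in F$;
\item the classes of the remaining tags, two tags being equivalent when they belong to the same sets $U_l$.
\end{itemize}
Let $P$ consist of the elements of $H$ whose base is a union of blocks. It is a subalgebra containing the $k$ given elements.

For $q\in F$, the four blocks containing $q^-,q,t_q,t'_q$ are distinct. Different members of $F$ give disjoint quadruples of blocks, because no interval has both endpoints in $F$.

For $q\notin F$ and $U$ a union of blocks, we have $\kappa_q(U)\neq z$. Indeed, its first two coordinates are equal if $q\notin F'$, and its last two are equal if $q\in F'$. So for such $q$ the component $x_q$ is determined by the base.

It follows that an element of $P$ is freely determined by its components $x_q$ for $q\in F$, together with the choice of which other blocks are contained in its base. Hence $P\cong M^F\times\two^b$. The projections extend to $H$, as the maps $x\mapsto x_q$ and as evaluations of the base at points of $Y$.
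\end{proof}

\begin{lemma}\label{lem:global}
$H$ is not a retract of an existentially closed member of $\W$.
\end{lemma}

\begin{proof}
Suppose that $H$ is a retract of an existentially closed $E$. By Lemma~\ref{lem:L}(2), and as in Theorem~\ref{thm:valid}, every finite subset of $E$ lies in a subalgebra isomorphic to a finite power of $M$. Composing with the retraction, we obtain a homomorphism $f\colon M^n\to H$ whose image contains elements with bases
\begin{equation}\label{eq:bases}
\emptyset,\quad Y,\quad T_1,\dots,T_m,\quad[0,\tfrac13),\quad[\tfrac13,\tfrac23),\quad[\tfrac23,1).
\end{equation}

The map sending $x$ to the base of $f(x)$ has a distributive image. By (D1) and Lemma~\ref{lem:L}(1), it factors through $\kappa^n\colon M^n\to(\two^4)^n$. It also preserves the bounds, since $\emptyset$ and $Y$ are in its image. So there is a partition of $Y$ into possibly empty \emph{parts} $Y_{l,\nu}\in\BB$, for $1\leq l\leq n$ and $1\leq\nu\leq4$, such that the base of $f(x)$ is
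\[
\bigcup\{Y_{l,\nu}\mid\text{the $\nu$-th coordinate of $\kappa(x_l)$ is }1\}.
\]
Call $l$ the \emph{label} of $Y_{l,\nu}$. Each set in \eqref{eq:bases} is a union of parts.

Suppose that $q^-$ and $q$ lie in different parts. These two parts are contained in $I$. The parts of $t_q$ and $t'_q$ are contained in $T_{i_q}$ and $T_{j_q}$ respectively, so all four parts are distinct. Hence the map $x\mapsto\kappa(f(x)_q)$ consists of four distinct coordinates of $\kappa^n(x)$, and it is onto $\two^4$. By Lemma~\ref{lem:L}(1), the map $x\mapsto f(x)_q$ is onto $M$. By (D2) it factors through a projection $\pi_l$. So the four parts are exactly the four parts with label $l$. In particular, $q^-$ and $q$ have the same label, and exactly two parts with this label meet $I$.

Now traverse $I$ from left to right. The part changes finitely many times, and at least once. By the previous paragraph the label never changes, and therefore exactly two parts meet $I$. But the last three sets in \eqref{eq:bases} show that at least three parts meet $I$, a contradiction.
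\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}

By Lemma~\ref{lem:L}(2) and \cite{BW79}, $\W$ has a model companion. For $M=L^\neg$ it is a model completion, by Lemma~\ref{lem:L}(4).

Suppose that it is finitely axiomatizable. Its models are closed under unions of chains. So by the Chang--\L o\'s--Suszko theorem it is axiomatized by one sentence
\[
\forall x_1\dots x_k\,\exists\bar y\,\phi(\bar x,\bar y)
\]
with $\phi$ quantifier free. Build $H$ for this $k$. We show that $H$ is a retract of a model of the sentence, which contradicts Lemma~\ref{lem:global}.

By the usual chain construction, starting from $H$ with the identity map, it suffices to prove the following step.

\begin{quote}
Let $H\subseteq A\in\W$, let $r\colon A\to H$ be a retraction, and let $\bar a\in A^k$. Then $A$ has an extension $A'\in\W$ such that $A'\models\exists\bar y\,\phi(\bar a,\bar y)$ and $r$ extends to a homomorphism $A'\to H$.
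\end{quote}

By Lemma~\ref{lem:local}, the tuple $r(\bar a)$ lies in a subalgebra $P\cong M^a\times\two^b$ whose projections extend to homomorphisms $p_1,\dots,p_n\colon H\to M$. Embed $A$ in $A\times M^n$ by
\[
x\mapsto(x,p_1r(x),\dots,p_nr(x)),
\]
and embed $A\times M^n$ in an existentially closed $E\in\W$. By Lemma~\ref{lem:L}(3), each $p_lr$ extends to a homomorphism $E\to M$. For the factors $\two$ of $P$, compose this extension with a retraction $M\to\two$. Together these maps give a homomorphism $g\colon E\to P$ with $g(\bar a)=r(\bar a)$.

Let $A'=E\times H$. Embed $A$ in $A'$ by $x\mapsto(x,r(x))$, so that the second projection extends $r$. Embed $E$ in $A'$ by $x\mapsto(x,g(x))$. The two embeddings coincide on $\bar a$. Since $E$ satisfies $\exists\bar y\,\phi(\bar a,\bar y)$, so does $A'$. This proves the step, and the theorem.\qed

\section{Properties of the existentially closed algebras}\label{sec:prop}

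Let $\V$ be as in Theorem~\ref{thm:main}. By Theorem~\ref{thm:valid} and Lemma~\ref{lem:retract}, every nontrivial existentially closed member of $\V$ is a directed union of full subalgebras, each of which is a retract. We use this to prove Proposition~\ref{prop:cat}. The categoricity statement is a case of a result of Burris \cite{Bur84}; what is new is that one sentence suffices.

\begin{proof}[Proof of Proposition~\ref{prop:cat}]
Take the sentence given by Theorem~\ref{thm:main}. Every countable member of $\V$ embeds in a countable existentially closed one. So we only have to show that any two countable existentially closed $N,N'\in\V$ are isomorphic.

Fix $M\in\MM$. Both $N$ and $M$ have one-element subalgebras, so both embed in $N\times M$. By existential closedness, $N$ contains a copy of $M$. The same holds for $N'$. Thus there is an isomorphism between full subalgebras of $N$ and $N'$.

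Given any such isomorphism, identify its domain and its range with one algebra $P$. Let $Q\supseteq P$ be a full subalgebra of $N$, and choose retractions $r\colon Q\to P$ and $r'\colon N'\to P$. The maps $x\mapsto(x,r'(x))$ and $y\mapsto(r(y),y)$ embed $N'$ and $Q$ in $N'\times Q$, and they coincide on $P$. Since $N'$ is existentially closed, $Q$ embeds in $N'$ over $P$. The situation is symmetric in $N$ and $N'$, and both are directed unions of full subalgebras. A back-and-forth argument gives $N\cong N'$.
\end{proof}

\begin{thebibliography}{GJKO07}

\bibitem[AB86]{AB86} M. H. Albert and S. N. Burris. Finite axiomatizations for existentially closed posets and semilattices. \emph{Order} 3 (1986), 169--178.

\bibitem[Adl14]{Adl14} J. Adler. The model companion of the class of pseudocomplemented semilattices is finitely axiomatizable. \emph{Algebra Universalis} (2014). arXiv:1203.3155.

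\bibitem[Asl18]{Asl18} V. Aslanyan. Existentially closed De Morgan algebras. arXiv:1810.02335.

\bibitem[Bak77]{Bak77} K. A. Baker. Finite equational bases for finite algebras in a congruence-distributive equational class. \emph{Adv. Math.} 24 (1977), 207--243.

\bibitem[BP75]{BP75} K. A. Baker and A. F. Pixley. Polynomial interpolation and the Chinese remainder theorem for algebraic systems. \emph{Math. Z.} 143 (1975), 165--174.

\bibitem[BS81]{BS81} S. Burris and H. P. Sankappanavar. \emph{A Course in Universal Algebra}. Springer, 1981.

\bibitem[Bur84]{Bur84} S. Burris. Model companions for finitely generated universal Horn classes. \emph{J. Symbolic Logic} 49 (1984), 68--74.

\bibitem[BW79]{BW79} S. Burris and H. Werner. Sheaf constructions and their elementary properties. \emph{Trans. Amer. Math. Soc.} 248 (1979), 269--309.

\bibitem[CG17]{CG17} L. Carai and S. Ghilardi. Existentially closed Brouwerian semilattices. arXiv:1702.08352.

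\bibitem[CK90]{CK90} C. C. Chang and H. J. Keisler. \emph{Model Theory}. North-Holland, third edition, 1990.

\bibitem[Day70]{Day70} A. Day. A simple solution to the word problem for lattices. \emph{Canad. Math. Bull.} 13 (1970), 253--254.

\bibitem[DJ18]{DJ18} L. Darni\`ere and M. Junker. Model completion of varieties of co-Heyting algebras. \emph{Houston J. Math.} 44 (2018), 49--82.

\bibitem[GJKO07]{GJKO07} N. Galatos, P. Jipsen, T. Kowalski and H. Ono. \emph{Residuated Lattices: An Algebraic Glimpse at Substructural Logics}. Elsevier, 2007.

\bibitem[J\'on67]{Jon67} B. J\'onsson. Algebras whose congruence lattices are distributive. \emph{Math. Scand.} 21 (1967), 110--121.

\bibitem[K\"oh81]{Koh81} P. K\"ohler. Brouwerian semilattices. \emph{Trans. Amer. Math. Soc.} 268 (1981), 103--126.

\bibitem[Mak77]{Mak77} L. L. Maksimova. Craig's theorem in superintuitionistic logics and amalgamable varieties of pseudo-Boolean algebras. \emph{Algebra and Logic} 16 (1977), 427--455.

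\bibitem[Sch76]{Sch76} P. H. Schmitt. The model-completion of Stone algebras. \emph{Ann. Sci. Univ. Clermont, S\'er. Math.} 13 (1976), 135--155.

\end{thebibliography}

\end{document}
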